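\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of the metric theorems\\ on approximation by perfect squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When the wave equation on a torus is solved by Fourier series, the
denominators that appear are values of an indefinite diagonal quadratic
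form at integer points. Whether they can be very small depends on the
periods of the torus. Beresnevich, Dodson, Kristensen and Levesley
\cite{BDKL} found the exact criteria for the Lebesgue and Hausdorff
measures of the set of periods at which they are small infinitely often.
This paper gives a short, self-contained proof of both criteria in all
dimensions. It also shows that in dimension $n\ge2$ the approximating
function need not be monotonic.

The proof in \cite{BDKL} establishes quasi-independence inside every small
ball. It separates the pairs of strips into three ranges according to their
angle, and the last range requires a bound for the divisor function. This
is carried out for $n=2$, and the changes for $n\ge3$ are outlined. The
Hausdorff measure statement is then derived from the mass transference
principle \cite{BVmtp} in its form for linear forms \cite{BVslice}. Harrap,
Hussain and Kristensen \cite{HHK} later treated other powers in the plane
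by the same general strategy.

Here the strips are indexed by rational points $\vr$, with the numerator of
the approximation as one of the coordinates. Two strips of widths $\delta$
and $\delta'$ then meet in measure $O(\delta\delta'/\|\vr-\vr'\|)$, whatever
their angle. As $1/\|\vr\|$ is locally integrable in $\R^n$ for $n\ge2$,
these bounds can simply be added up. Nothing is localised to a ball,
because a global second moment bound already gives full measure once it is
combined with the equidistribution of rational points. The passage to
Hausdorff measure is made by a nested interval argument. Apart from basic
integration theory and elementary arithmetic, we use only the fact that a
singular measure on the line has derivative zero almost everywhere.

Several of these ideas have precedents. Bounding a second moment by an
energy integral is Kaufman's method for projection theorems \cite{Kaufman}.
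Gallagher \cite{Gallagher} used primitive points to dispense with
monotonicity, and for $n=1$ our overlap estimate is that of Duffin and
Schaeffer \cite{DS}. The principle that global quasi-independence and an
equidistribution property together imply full measure is developed by
Beresnevich, Hauke and Velani \cite{BHV}; \S\ref{sec:completion} is an $L^2$
variant of it. Lemma~\ref{lem:nested} is a version of the mass transference
principle of \cite{BVmtp} on the line, and the reduction to the line is the
slicing idea of \cite{BVslice}. Eriksson-Bique \cite{EB} and He \cite{He}
have given other proofs of that principle, based on Hausdorff content.
None of the results just listed is assumed below.

We recall the origin of the problem in \S\ref{sec:wave} and state the
results in \S\ref{sec:results}. The Lebesgue theory is proved in
\S\ref{sec:lebesgue} and the Hausdorff theory in \S\ref{sec:hausdorff}.

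We write $A\ll B$ or $A=O(B)$ if $|A|\le cB$ for some constant $c$. This
constant may depend on $n$ and on the parameter $\ve$ of
\S\ref{sec:setup}; any other dependence is shown by a subscript. The
Lebesgue measure of a set $E$ is $|E|$, the maximum norm is $\|\cdot\|$, and
the norm of $L^2(\R^n)$ is $\|\cdot\|_2$.

\section{The wave equation and its small denominators}\label{sec:wave}

Consider the equation $\partial_\tau^2u-\Delta u=f$, where $f$ is smooth, has
mean zero, and has periods $\alpha_1,\dots,\alpha_n$ in the space variables
and $\beta$ in the time $\tau$. Put $x_i=\beta^2/\alpha_i^2$ and
$\va^2=(a_1^2,\dots,a_n^2)$. A function $u$ with the same periods is a
solution precisely when the Fourier coefficients satisfy
\[
 (\va^2\cdot\vx-b^2)\,u_{\va,b}=\frac{\beta^2}{4\pi^2}\,f_{\va,b},
 \qquad(\va,b)\in\Z^{n+1}.
\]
The coefficients of $f$ decay faster than any power. Hence a smooth
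periodic solution exists if, for some $v>0$, the inequality
$|\va^2\cdot\vx-b^2|<\|\va\|^{-v}$ has only finitely many solutions with
$\va\ne\mathbf0$. (In that case no denominator with $(\va,b)\ne\mathbf0$
vanishes, since all multiples of such a vector would be solutions.) One is
thus led to ask for which $\vx$ there are infinitely many solutions.

\section{Statement of results}\label{sec:results}

Let $n\ge1$, and let $\psi:\N\to(0,\infty)$ satisfy $\psi(h)\to0$ as
$h\to\infty$. Denote by $W_n(\psi)$ the set of $\vx\in[0,1]^n$ such that
\begin{equation}\label{eq:main}
 |\va^2\cdot\vx-b^2|<\psi(\|\va\|)
\end{equation}
for infinitely many $(\va,b)\in\Z_{\ge0}^{n+1}$ with $\va\ne\mathbf0$. For
monotonic $\psi$, the next two statements are the main theorems of
\cite{BDKL}.

\begin{theorem}\label{t1}
If $n=1$, assume that $\psi$ is monotonic. Then
\[
 |W_n(\psi)|=\begin{cases}
 0&\text{if }\ \sum_{h\ge1}h^{n-2}\psi(h)<\infty,\\[1ex]
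 1&\text{if }\ \sum_{h\ge1}h^{n-2}\psi(h)=\infty.
 \end{cases}
\]
\end{theorem}

\begin{theorem}\label{t2}
If $n=1$, assume that $\psi$ is monotonic. Then, for $0<s<n$,
\[
 \cH^s(W_n(\psi))=\begin{cases}
 0&\text{if }\ \sum_{h\ge1}\psi(h)^{s-(n-1)}h^{3n-2-2s}<\infty,\\[1ex]
 \infty&\text{if }\ \sum_{h\ge1}\psi(h)^{s-(n-1)}h^{3n-2-2s}=\infty.
 \end{cases}
\]
\end{theorem}

The dimension formula of \cite{BDKL} follows in the usual way.

\begin{corollary}\label{cor}
Let $\psi$ be monotonic and put
$\lambda=\liminf_{j\to\infty}-\log\psi(2^j)/\log2^j$. If
$n-1\le\lambda<\infty$, then
\[
 \dim W_n(\psi)=n-1+\frac{n+1}{2+\lambda}.
\]
Moreover, the set $\bigcap_{v>1}W_n(h\mapsto h^{-v})$ of points at which
the condition of \S\ref{sec:wave} fails has dimension $n-1$.
\end{corollary}

\section{Proof of Theorem~\ref{t1}}\label{sec:lebesgue}

\subsection{The case of convergence}\label{sec:conv}

Let $h$ be so large that $\psi(h)\le1$, and let $\|\va\|=h$. The points of
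$[0,1]^n$ satisfying \eqref{eq:main} form a strip, which is empty unless
$b\ll h$. So there are $O(h^n)$ non-empty strips with $\|\va\|=h$.
Integrating first in a variable $x_i$ with $a_i=h$, we see that each has
measure at most $2\psi(h)/h^2$. If $\sum h^{n-2}\psi(h)<\infty$, the
Borel--Cantelli lemma therefore gives $|W_n(\psi)|=0$.

\subsection{The case of divergence: strips indexed by rational points}
\label{sec:setup}

Write $\vx=(\vy,t)$ with $\vy\in Y=[0,1]^{n-1}$. For $n=1$, the space $Y$ is
a single point of measure $1$. Let $\cQ$ be the set of rational points of
$[0,1]^{n-1}\times[0,n]$. For $\vr\in\cQ$, let $q(\vr)$ be the least common
denominator of its coordinates, and put
\[
 \xi_\vr(\vy)=r_n^2-\sum_{i<n}r_i^2y_i .
\]
Given positive numbers $\delta_1,\delta_2,\dots$, define
\[
 L(\delta)=\bigl\{(\vy,t)\in[0,1]^n:\ |t-\xi_\vr(\vy)|<\delta_{q(\vr)}
 \text{ for infinitely many }\vr\in\cQ\bigr\}.
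\]
A point $\vr\in\cQ$ with $q(\vr)=q$ gives the integers
$\va=(qr_1,\dots,qr_{n-1},q)$ and $b=qr_n$. They determine $\vr$, and they
satisfy $\|\va\|=q$ and $\va^2\cdot\vx-b^2=q^2(t-\xi_\vr(\vy))$. Hence
\begin{equation}\label{eq:incl}
 L(\delta)\subset W_n(\psi)\qquad\text{when}\quad\delta_q=\psi(q)/q^2 .
\end{equation}
The divergence case of Theorem~\ref{t1} is therefore contained in the
following statement.

\begin{proposition}\label{prop}
Suppose that $\delta_q\to0$ and $\sum q^n\delta_q=\infty$. If $n=1$, suppose
also that $\delta_q$ is non-increasing. Then $|L(\delta)|=1$.
\end{proposition}

To prove it, fix $0<\ve<1$ and put
\[
 \Omega=Y\times[\ve,1],\qquad R=[\ve,1]^{n-1}\times[\ve,n],\qquad
 P_q=\{\vr\in\cQ\cap R:\ q(\vr)=q\}.
\]
It suffices to show that $|\Omega\setminus L(\delta)|=0$. The sets $P_q$ are
disjoint and $\#P_q\ll q^n$. For $\vr\in P_q$, the strip
\[
 S_\vr=\{(\vy,t)\in Y\times\R:\ |t-\xi_\vr(\vy)|<\delta_q\}
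\]
has measure exactly $2\delta_q$. We shall compare
\[
 F_N=\sum_{q\le N}\ \sum_{\vr\in P_q}\mathbf1_{S_\vr}
 \qquad\text{with}\qquad M_N=\sum_{q\le N}q^n\delta_q ,
\]
which tends to infinity by hypothesis.

\subsection{Pairwise intersections}

\begin{lemma}\label{lem:count}
For all $q,q'\in\N$ and $\rho>0$, the number of pairs
$(\vr,\vr')\in P_q\times P_{q'}$ with $0<\|\vr-\vr'\|\le\rho$ is
$O((qq'\rho)^n)$.
\end{lemma}

\begin{proof}
Let $d=\gcd(q,q')$ and $l=qq'/d$. The difference $\vr-\vr'$ lies in
$l^{-1}\Z^n$, which has at most $(3l\rho)^n$ non-zero points of norm at most
$\rho$. If two pairs $(\vr,\vr')$ and $(\vs,\vs')$ have the same difference,
then $\vr-\vs=\vr'-\vs'$ lies in $q^{-1}\Z^n\cap q'^{-1}\Z^n=d^{-1}\Z^n$.
Since $R$ is bounded, each difference thus arises from $O(d^n)$ pairs.
\end{proof}

\begin{lemma}\label{lem:second}
We have $\|F_N\|_2^2\ll M_N+M_N^2$.
\end{lemma}

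\begin{proof}
The left side is the sum of $|S_\vr\cap S_{\vr'}|$ over all pairs, and those
with $\vr=\vr'$ contribute $O(M_N)$. So it is enough to prove, for all
$q,q'$, that
\begin{equation}\label{eq:qi}
 \sum_{\substack{\vr\in P_q,\ \vr'\in P_{q'}\\ \vr\ne\vr'}}
 |S_\vr\cap S_{\vr'}|\ll(qq')^n\delta_q\delta_{q'}.
\end{equation}
Put $\eta=\delta_q+\delta_{q'}$ and $c_i=r_i^2-r_i'^2$, so that
$\|\vc\|\ge2\ve\|\vr-\vr'\|$. Over a given $\vy$, the two strips meet in
length at most $2\min(\delta_q,\delta_{q'})\le4\delta_q\delta_{q'}/\eta$, and
they do not meet at all unless
\begin{equation}\label{eq:meet}
 \Bigl|c_n-\sum_{i<n}c_iy_i\Bigr|<\eta .
\end{equation}
If $n=1$, then \eqref{eq:meet} forces $\|\vr-\vr'\|<\eta/(2\ve)$. By
Lemma~\ref{lem:count} this happens for $O(qq'\eta)$ pairs, and \eqref{eq:qi}
follows.

Let $n\ge2$. The set of $\vy\in Y$ satisfying \eqref{eq:meet} has measure at
most $2n\eta/\|\vc\|$. Indeed, if $|c_i|\ge\|\vc\|/n$ for some $i<n$, this
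follows by integrating first in $y_i$. Otherwise $|c_n|=\|\vc\|$ and the
left side of \eqref{eq:meet} is at least $\|\vc\|/n$ on $Y$, so either the
set is empty or the claimed bound exceeds $1$. Consequently
\[
 |S_\vr\cap S_{\vr'}|\ll\frac{\delta_q\delta_{q'}}{\|\vr-\vr'\|}.
\]
Now group the pairs according to $2^{-j-1}n<\|\vr-\vr'\|\le2^{-j}n$, where
$j\ge0$. By Lemma~\ref{lem:count}, the sum in \eqref{eq:qi} is
\[
 \ll\delta_q\delta_{q'}\sum_{j\ge0}2^j\,(qq'2^{-j})^n
 \ll(qq')^n\delta_q\delta_{q'}.\qedhere
\]
\end{proof}

\subsection{The distribution of the strips}

\begin{lemma}\label{lem:first}
For every Lipschitz function $G:\R^n\to[0,\infty)$,
\[
 \liminf_{N\to\infty}\frac1{M_N}\int F_NG\ \gg\ \int_\Omega G,
\]
with an implied constant independent of $G$.
\end{lemma}

\begin{proof}
The function $g(\vr)=\int_YG(\vy,\xi_\vr(\vy))\,d\vy$ is Lipschitz on $R$, so
its Riemann sums satisfy
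\[
 \sum_{q\mid m}\ \sum_{\vr\in P_q}g(\vr)
 =\sum_{\vr\in R\cap m^{-1}\Z^n}g(\vr)=m^n\int_Rg+O_G(m^{n-1}).
\]
We apply M\"obius inversion. As $q$ has at most $2\sqrt q$ divisors, it gives
\[
 \sum_{\vr\in P_q}g(\vr)=J(q)\int_Rg+O_G(q^{n-1/2}),
 \qquad\text{where}\quad J(q)=q^n\prod_{p\mid q}(1-p^{-n}).
\]
Also $\int_{S_\vr}G=2\delta_q\,(g(\vr)+O_G(\delta_q))$ for $\vr\in P_q$. Since
$\delta_q\to0$ and $M_N\to\infty$, summation yields
\[
 \int F_NG=2\Bigl(\sum_{q\le N}J(q)\delta_q\Bigr)\int_Rg+o(M_N).
\]
The sum in brackets is $\gg M_N$. For $n\ge2$ this is because
$J(q)\ge q^n/\zeta(2)$. For $n=1$, $J$ is Euler's function, and it follows by
partial summation from $\sum_{q\le m}J(q)\gg\sum_{q\le m}q$ and the
monotonicity of $\delta_q$.

Finally, fix $\vy$ and $r_1,\dots,r_{n-1}$. As $r_n$ runs over $[\ve,n]$, the
number $t=\xi_\vr(\vy)$ increases from at most $\ve^2$ to at least
$n^2-(n-1)\ge1$, and $dt=2r_n\,dr_n\le2n\,dr_n$. Therefore
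\[
 \int_Rg\ \ge\ \frac{(1-\ve)^{n-1}}{2n}\int_\Omega G.\qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t1}}\label{sec:completion}

Suppose that $|\Omega\setminus L(\delta)|>0$. The sequence $F_N$ is bounded at
each point of this set. Hence there are a number $m$ and a compact set
$K\subset\Omega$ with $|K|>0$ such that $F_N\le m$ on $K$ for all $N$. Put
$G_k(\vx)=\max\{0,1-k\dist(\vx,K)\}$. By the Cauchy--Schwarz inequality,
\[
 \int F_NG_k\le m+\|F_N\|_2\,\|G_k-\mathbf1_K\|_2 .
\]
Divide by $M_N$ and let $N\to\infty$. Lemmas~\ref{lem:second}
and~\ref{lem:first} give
\[
 |K|\le\int_\Omega G_k\ll\|G_k-\mathbf1_K\|_2 ,
\]
with a constant independent of $k$. The right side tends to $0$ as
$k\to\infty$ by dominated convergence, which contradicts $|K|>0$. This
proves Proposition~\ref{prop}, and with it Theorem~\ref{t1}.\qed

\section{Proof of Theorem~\ref{t2}}\label{sec:hausdorff}

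\subsection{Hausdorff measures}

Up to constant factors, which do not affect Theorem~\ref{t2}, $\cH^s(E)$ is
the limit as $\eta\to0$ of $\inf\sum\ell_k^s$. The infimum is taken over
countable covers of $E$ by closed axis-parallel cubes with sides
$0<\ell_k\le\eta$.

Suppose first that $0<s\le n-1$. The series in Theorem~\ref{t2} then
diverges, since its terms are eventually at least $h^n$. For integers
$0\le b\le a$ with $a\ge1$, the multiples of $(0,\dots,0,a,b)$ show that
\begin{equation}\label{eq:faces}
 Y\times\{b^2/a^2\}\subset W_n(\psi).
\end{equation}
So $W_n(\psi)$ contains infinitely many disjoint unit cubes of dimension
$n-1$, and $\cH^s(W_n(\psi))=\infty$.

From now on let $n-1<s<n$, and put
\[
 \theta=s-(n-1)\in(0,1),\qquad\delta_q=\psi(q)/q^2 .
\]
The series in Theorem~\ref{t2} becomes $\sum q^n\delta_q^\theta$.

\subsection{The case of convergence}

Each of the $O(h^n)$ strips in \S\ref{sec:conv} lies within distance
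$\delta_h$ of a hyperplane, so it can be covered by $O(\delta_h^{1-n})$ cubes
of side $\delta_h$. For every large $H$, the cubes with $h\ge H$ cover
$W_n(\psi)$, and the $s$th powers of their sides have sum
$O(\sum_{h\ge H}h^n\delta_h^\theta)$. If the series converges, we get
$\cH^s(W_n(\psi))=0$ on letting $H\to\infty$.

\subsection{The case of divergence}

We use the following form of Lebesgue's differentiation theorem
\cite[Theorem~3.22]{Folland}. If a finite Borel measure $\nu$ on $\R$ is
singular with respect to Lebesgue measure, then for Lebesgue almost every $t$
\begin{equation}\label{eq:sing}
 \nu([t-\rho,t+\rho])=o(\rho)\qquad\text{as }\rho\to0 .
\end{equation}

\begin{lemma}\label{lem:nested}
For $0<\theta<1$ and $C>0$ there is $\eta=\eta(\theta,C)>0$ with the following
property. Let $\xi_j\in\R$ and $0<\gamma_j\to0$, and suppose that almost every
$t\in[0,1]$ satisfies $|t-\xi_j|<\gamma_j^\theta$ for infinitely many $j$.
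Let $U_k$ be countably many closed intervals, of lengths $0<\ell_k\le\eta$,
with $\sum\ell_k^\theta\le C$. Then some $z\in[0,1]\setminus\bigcup_kU_k$
satisfies $|z-\xi_j|<\gamma_j$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Call a closed interval $I\subset[0,1]$ of positive length \emph{light} if
\[
 w(I):=\sum_{k:\ U_k\cap I\ne\emptyset}\ell_k^\theta\ \le\ (|I|/4)^\theta .
\]
Choose $m\in\N$ with $3C/m\le(4m)^{-\theta}$, and take $\eta=1/m$. Divide
$[0,1]$ into $m$ equal intervals. Each $U_k$ meets at most three of them, so
one of them has $w\le3C/m$ and is light.

Put $I_j=[\xi_j-\gamma_j/2,\ \xi_j+\gamma_j/2]$. We claim that every light
interval $I$ contains light intervals $I_j$ with $j$ arbitrarily large. Let
$3U_k$ be the interval concentric with $U_k$ and three times as long. The
$U_k$ that meet $I$ have total length at most $w(I)^{1/\theta}\le|I|/4$, so
the corresponding intervals $3U_k$ miss a subset of $I$ of positive measure.
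Let $\nu$ be the finite, purely atomic measure obtained by placing mass
$\ell_k^\theta$ at the centre of $U_k$ for every $k$. We can then choose $t$ in
the interior of $I$ such that
\begin{itemize}
\item[(i)] $t\notin3U_k$ whenever $U_k$ meets $I$;
\item[(ii)] \eqref{eq:sing} holds at $t$;
\item[(iii)] $|t-\xi_j|<\gamma_j^\theta$ for infinitely many $j$.
\end{itemize}
Take a large $j$ as in (iii), and put $\rho=\gamma_j^\theta$. Then
$I_j\subset[t-2\rho,t+2\rho]\subset I$. If $U_k$ meets $I_j$, then (i) gives
$\ell_k\le\dist(t,U_k)\le2\rho$, and so $U_k\subset[t-4\rho,t+4\rho]$. By (ii),
\[
 w(I_j)\le\nu([t-4\rho,t+4\rho])=o(\rho)=o(|I_j|^\theta).
\]
Thus $I_j$ is light once $j$ is large enough, as claimed.

Repeated use of the claim gives light intervals
$I_{j_1}\supset I_{j_2}\supset\cdots$ with $j_1<j_2<\cdots$. Their common point
$z$ satisfies $|z-\xi_{j_i}|<\gamma_{j_i}$ for all $i$. It lies in no $U_k$,
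for otherwise $0<\ell_k^\theta\le w(I_{j_i})\le\gamma_{j_i}^\theta$ for all $i$,
whereas $\gamma_{j_i}\to0$.
\end{proof}

Now suppose that $\sum q^n\delta_q^\theta=\infty$ but
$\cH^s(W_n(\psi))<\infty$. Choose $C>\cH^s(W_n(\psi))$, and let
$\eta=\eta(\theta,C)$. Cover $W_n(\psi)$ by cubes
$D_k\times U_k\subset\R^{n-1}\times\R$ with sides $\ell_k\le\eta$ and
$\sum\ell_k^s\le C$. Then
\[
 \int_Y\ \sum_{k:\ \vy\in D_k}\ell_k^\theta\ d\vy\le\sum_k\ell_k^s\le C,
\]
so the integrand is at most $C$ for a set of $\vy\in Y$ of positive measure.
Proposition~\ref{prop} applies to the sequence $\delta_q^\theta$. By Fubini's
theorem, we may therefore fix $\vy$ in this set so that almost every
$t\in[0,1]$ satisfies $|t-\xi_\vr(\vy)|<\delta_{q(\vr)}^\theta$ for infinitely
many $\vr\in\cQ$.

Enumerate $\cQ$ as $\vr_1,\vr_2,\dots$; then $q(\vr_j)\to\infty$. Apply
Lemma~\ref{lem:nested} to $\xi_j=\xi_{\vr_j}(\vy)$ and
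$\gamma_j=\delta_{q(\vr_j)}$, and to those $U_k$ for which $\vy\in D_k$. It
provides a point $(\vy,z)\in L(\delta)$ lying in none of the cubes. By
\eqref{eq:incl} this point belongs to $W_n(\psi)$, a contradiction.
Theorem~\ref{t2} is proved.\qed

\subsection{Proof of Corollary~\ref{cor}}

For monotonic $\psi$ and $0<\theta<1$, the series $\sum q^n\delta_q^\theta$
converges if and only if $\sum_j2^{j(n+1-2\theta)}\psi(2^j)^\theta$ does. The
latter converges when $\theta(2+\lambda)>n+1$, and its terms are unbounded
when $\theta(2+\lambda)<n+1$. So the formula follows from Theorem~\ref{t2}.
Taking $\psi(h)=h^{-v}$ and letting $v\to\infty$ shows that the intersection
has dimension at most $n-1$, and \eqref{eq:faces} gives equality.\qed

\end{document}
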